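\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{A Simple Proof of Tight Bounds for Equivalence Testing\\ with Non-Adaptive Conditional Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
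\maketitle

\begin{abstract}
Kamath recently proved that testing whether two distributions over $[n]$ are equal or $\eps$-far in total variation distance takes $\tilde\Theta\left(\frac{\log n}{\eps^2}\right)$ non-adaptive conditional samples.
We give short, self-contained proofs of both the upper and the lower bound.
The upper bound follows by telescoping the squared Hellinger distance along a random binary tree, and it saves a factor of $\log(1/\eps)$.
The lower bound follows by simulating the oracle with coin flips and counting how often a coin is reused.
\end{abstract}

\section{Introduction}

In \emph{equivalence testing}, we must decide whether two unknown distributions $p$ and $q$ over $[n]$ are equal or $\eps$-far in total variation distance~\cite{BFRSW00}.
With ordinary samples and constant $\eps$, this takes $\Theta(n^{2/3})$ samples~\cite{CDVV14}.
The \emph{conditional sampling model} of Chakraborty, Fischer, Goldhirsh, and Matsliah~\cite{CFGM13} and Canonne, Ron, and Servedio~\cite{CRS15} lets the tester name a set $S$ and sample from either distribution conditioned on $S$.
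If the sets may be chosen adaptively, the complexity for constant $\eps$ falls to $\tilde\Theta(\log\log n)$~\cite{FJOPS15,CCK24}.

A \emph{non-adaptive} tester commits to all of its sets before it sees a sample.
For such testers, Acharya, Canonne, and Kamath~\cite{ACK15} proved a lower bound of $\Omega(\log n)$, and Kamath and Tzamos~\cite{KT19} proved an upper bound of $\tilde O(\log^{12}n/\eps^2)$.
Kamath~\cite{Kam26} closed the gap, showing that the answer is $\tilde\Theta(\log n/\eps^2)$.

To our knowledge, his is the only proof of this result, and both directions involve substantial calculation.
The upper bound imports a tail-discrepancy lemma and a Bernoulli tester from Falahatgar, Jafarpour, Orlitsky, Pichapati, and Suresh (FJOPS)~\cite{FJOPS15}.
It derives a quadratic form of that lemma, sorts and buckets the domain, and controls each symbol's contribution through a pointwise inequality and a fourth-moment estimate.
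The lower bound handles correlated likelihood ratios by bounding all moments of a sum of kernels, using a Khintchine inequality for balanced signs.

\section{Results and Discussion}

We reprove the main theorem of~\cite{Kam26} without any of those steps.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $0<\eps\le1/2$.
There is an algorithm that, given non-adaptive conditional access to distributions $p$ and $q$ over $[n]$, distinguishes $p=q$ from $\TV(p,q)\ge\eps$ with probability at least $2/3$, using
\[
O\left(\frac{\log n}{\eps^2}\,\log^2\frac{\log n}{\eps}\right)=\tilde O\left(\frac{\log n}{\eps^2}\right)
\]
samples.
Every algorithm with this guarantee uses at least $\lfloor\log n\rfloor/(360\eps^2)$ samples.
\end{theorem}

Here and below, $\log$ is to base $2$.
Table~\ref{tab:bounds} compares the bounds.
Apart from elementary inequalities between distances, the proof uses only the Chernoff bound and Doob's maximal inequality.

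\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{@{}lcc@{}}
\toprule
 & Upper bound & Lower bound\\
\midrule
\cite{KT19,ACK15} & $\tilde O\left(\frac{\log^{12}n}{\eps^2}\right)$ & $\Omega(\log n)$\\
\cite{Kam26} & $O\left(\frac{\log(n/\eps)\log(1/\eps)}{\eps^2}\log^2\frac{\log(n/\eps)}{\eps}\right)$ & $\Omega\left(\frac{\log n}{\eps^2}\right)$\\
This work & $O\left(\frac{\log n}{\eps^2}\log^2\frac{\log n}{\eps}\right)$ & $\Omega\left(\frac{\log n}{\eps^2}\right)$\\
\bottomrule
\end{tabular}
\caption{Equivalence testing with non-adaptive conditional samples.}
\label{tab:bounds}
\end{table}

We do not know whether the remaining factor of $\log^2\frac{\log n}{\eps}$ can be removed.

\subsection{Techniques}

\paragraph{Upper Bound.}
Like Kamath and Tzamos~\cite{KT19}, we query a random set $S$ of random density $2^{-j}$.
Like Kamath~\cite{Kam26}, we show that it has a large discrepancy in expectation and then apply Levin's work-investment strategy~\cite{Lev85,Gol14,BRY14}.
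Our discrepancy is different: we pick a random half $A$ of $S$ and compare the two probabilities of landing in $A$.

The pair $(S,A)$ looks like a node at depth $j$ of a random binary splitting tree, together with its left child.
By the chain rule, the squared Hellinger distance is a sum of the discrepancies at the nodes, weighted by their masses.
Chain rules of this type are well known in distribution testing~\cite{BC18,DP17}.
The closest precedent is the work of Adar, Fischer, and Levi~\cite{AFL24}, who combine a chain rule on a fixed tree with a single-bit test and Levin's strategy.
Their tester is adaptive, because it draws a sample in order to visit nodes in proportion to their mass.

A non-adaptive tester instead visits each node at depth $j$ with probability $2^{-j}$, which is adequate only for nodes of mass $O(2^{-j})$.
We therefore stop splitting a node as soon as it is heavier than this, in the manner of a Calder\'on--Zygmund decomposition~\cite{CZ52}.
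The main new observation is that, in a \emph{random} tree, stopping preserves half of the total variation distance in expectation (Lemma~\ref{lem:partition}).
The reason is that, by Doob's inequality, a symbol is usually stopped on account of its own weight, and so it is the heaviest symbol in its leaf.

\paragraph{Lower Bound.}
As in~\cite{Kam26}, the hard instance combines a support of random size~\cite{ACK15} with Paninski's perturbation~\cite{Pan08}.
We also keep the plan of that proof: charge $O(\eps^2/\sqrt s)$ to a query that meets the support in $s$ points, and then average over supports.
We carry out both steps differently.

For the first step, we give each pair of symbols one hidden coin and answer queries by rejection sampling.
Reductions from coin problems have been used for other conditional sampling lower bounds~\cite{CRS15,Ada25}.
Ours fixes all the flips in advance, so the experiment becomes a product over coins, and it suffices to count pairs of flips of the same coin.
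For the second step, we take the support to be a random dyadic interval, which makes the average over scales telescope.

\subsection*{AI Disclosure}
The proofs and text of this note were produced by an AI model.

\section{Preliminaries}

For a distribution $p$ over $[n]$ and a nonempty $S\subseteq[n]$, let $p_S$ be $p$ conditioned on $S$.
Following~\cite{Kam26}, we take $p_S$ to be uniform on $S$ when $p(S)=0$.

\begin{definition}[Conditional sampling~\cite{CFGM13,CRS15}]
A query to the oracle for $p$ is a nonempty set $S\subseteq[n]$, and its answer is a fresh sample from $p_S$.
An algorithm is \emph{non-adaptive} if its list of queries is determined by its random seed.
\end{definition}

For distributions $\mu,\nu$ on a finite set, write $\TV(\mu,\nu)=\frac12\sum_x|\mu(x)-\nu(x)|$ and $\KL(\mu\|\nu)=\sum_x\mu(x)\ln\frac{\mu(x)}{\nu(x)}$.
The \emph{Hellinger distance} $H$ is defined by
\[
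H^2(\mu,\nu)=\frac12\sum_x\left(\sqrt{\mu(x)}-\sqrt{\nu(x)}\right)^2=1-\sum_x\sqrt{\mu(x)\nu(x)}.
\]
It is a metric with values in $[0,1]$.
In the arguments of $H$ and $\KL$, a number $a\in[0,1]$ stands for $\Ber(a)$.

\subsection{Useful Standard Tools}

\paragraph{Comparing distances.}
We have
\begin{equation}\label{eq:distances}
\TV(\mu,\nu)^2\le2H^2(\mu,\nu)\le\KL(\mu\|\nu)\le\ln\E_{x\sim\nu}\left[\left(\frac{\mu(x)}{\nu(x)}\right)^2\right],
\end{equation}
where the last inequality is used only when $\nu$ has full support.
The three steps follow from Cauchy--Schwarz, from $-\ln y\ge2(1-\sqrt y)$, and from Jensen's inequality.

\paragraph{Doob's maximal inequality.}
If $M_0,\dots,M_L$ is a nonnegative martingale and $\lambda>0$, then $\Prob[\max_jM_j\ge\lambda]\le\E[M_0]/\lambda$ (see, e.g.,~\cite{Dur19}).

\paragraph{Estimating a coin.}
The Chernoff bound has the following consequence, in the spirit of Okamoto~\cite{Oka58}.

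\begin{lemma}\label{lem:coin}
If $\hat a$ is the mean of $m$ independent $\Ber(a)$ variables and $r>0$, then
$\Prob[H(\hat a,a)\ge r]\le2e^{-2mr^2}$.
\end{lemma}

\begin{proof}
The Chernoff bound~\cite[Theorem 1]{Hoe63} states that $\Prob[\hat a\ge x]\le e^{-m\KL(x\|a)}$ for $x\ge a$.
Apply it to the least possible value $x\ge a$ of $\hat a$ with $H(x,a)\ge r$, if there is one.
By \eqref{eq:distances}, $\KL(x\|a)\ge2r^2$.
Values below $a$ are handled symmetrically.
\end{proof}

\section{The Algorithm}\label{sec:algorithm}

Algorithm~\ref{alg:main} runs $K$ independent rounds.
Each round compares two coins, and later rounds use fewer samples to look for larger differences.
The parameters are
\[
L=\lceil\log(16n)\rceil,\qquad
K=\left\lceil\frac{512L}{\eps^2}\right\rceil,\qquad
m_t=\left\lceil\frac{8K}{t}\ln(40K)\right\rceil.
\]

\begin{algorithm}[H]
\caption{A non-adaptive equivalence tester}
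\label{alg:main}
\begin{algorithmic}[1]
\For{$t=1,\dots,K$}
\State Draw $j$ uniformly from $\{0,\dots,L-1\}$.
\State Form $S_t$ by keeping each symbol of $[n]$ independently with probability $2^{-j}$.
\State Form $A_t$ by keeping each symbol of $S_t$ independently with probability $1/2$.
\State If $S_t=\emptyset$, skip this round. Otherwise, query each oracle $m_t$ times on $S_t$.
\State Let $\hat a_t$ and $\hat b_t$ be the fractions of answers from $p$ and from $q$ that lie in $A_t$.
\EndFor
\State \textbf{Reject} if $H(\hat a_t,\hat b_t)\ge\frac12\sqrt{t/K}$ in some round $t$. Otherwise, \textbf{accept}.
\end{algorithmic}
\end{algorithm}

No query depends on an answer.
The number of queries is at most $2\sum_{t=1}^Km_t=O(K\log^2K)$, which is the bound in Theorem~\ref{thm:main}.

\section{Analysis of Algorithm~\ref{alg:main}}\label{sec:analysis}

For $A\subseteq S$, define the \emph{discrepancy}
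\[
\F(S,A)=H^2\bigl(p_S(A),q_S(A)\bigr)\in[0,1],
\]
with $\F(\emptyset,\emptyset)=0$.
The key fact is that some round is likely to have a discrepancy large enough for its sample size.

\begin{lemma}\label{lem:key}
If $\TV(p,q)\ge\eps$, then with probability at least $19/20$ some round $t$ has $\F(S_t,A_t)\ge t/K$.
\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $r_t=\frac14\sqrt{t/K}$, and in each round that is not skipped, let $a_t=p_{S_t}(A_t)$ and $b_t=q_{S_t}(A_t)$.
Given the sets, Lemma~\ref{lem:coin} shows that each of the bounds $H(\hat a_t,a_t)<r_t$ and $H(\hat b_t,b_t)<r_t$ fails with probability at most $2e^{-m_tt/(8K)}\le1/(20K)$.
So with probability at least $9/10$ they all hold, and then the triangle inequality gives
\[
\bigl|H(\hat a_t,\hat b_t)-H(a_t,b_t)\bigr|<2r_t
\]
in every such round.
If $p=q$, then $a_t=b_t$ always, and the algorithm accepts.
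If $\TV(p,q)\ge\eps$, then except with probability $1/20$, Lemma~\ref{lem:key} gives a round with $H(a_t,b_t)\ge4r_t$, and the algorithm rejects.
The total error is at most $3/20$.
\end{proof}

We prove Lemma~\ref{lem:key} in three steps.
Section~\ref{sec:partition} builds a random partition on which $p$ and $q$ stay far apart.
Section~\ref{sec:chain} bounds their distance on this partition by the expected discrepancy of one round.
Section~\ref{sec:investment} turns the expectation into a probability.

\subsection{A Random Partition that Preserves Distance}\label{sec:partition}

The following tree is used only in the analysis.
Give each symbol $x\in[n]$ the weight
\[
w(x)=\frac{p(x)+q(x)}{2}+\frac1n,
\]
so that $w([n])=2$, and an independent uniform label in $\{0,1\}^L$.
For a binary string $z$ of length $|z|\le L$, let $V_z$ be the set of symbols whose labels begin with $z$.
Call $z$ \emph{heavy} if
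\[
w(V_z)\ge16\cdot2^{-|z|}.
\]

Starting from the empty string, \emph{split} a node $z$ into children $z0$ and $z1$ unless $z$ is heavy or $V_z$ is empty.
Only nodes with $|z|<L$ are split, since a nonempty set has weight at least $1/n\ge16\cdot2^{-L}$.
The nonempty sets at the leaves form a partition $\Pi$ of $[n]$, and each belongs to a heavy node.
Let $p^\Pi$ and $q^\Pi$ be the distributions that $p$ and $q$ induce on the cells of $\Pi$.

\begin{lemma}\label{lem:partition}
$\E\left[\TV(p^\Pi,q^\Pi)\right]\ge\frac12\TV(p,q)$.
\end{lemma}

\begin{proof}
In each cell, choose one symbol of largest weight as the \emph{leader}.
We first show that each fixed symbol $x$ is a leader with probability at least $3/4$.

Let $C_j$ be the set of symbols other than $x$ whose labels agree with that of $x$ in the first $j$ bits, and put $M_j=2^jw(C_j)$.
Given the first $j$ bits of all labels, each member of $C_j$ remains in $C_{j+1}$ with probability $1/2$.
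Hence $(M_j)$ is a nonnegative martingale, and $M_0\le2$.

Suppose $x$ is not a leader, and let $j$ be the depth of its leaf, so that its cell is $C_j\cup\{x\}$.
The leader lies in $C_j$, so $C_j$ carries at least half of the cell's weight.
Since the leaf is heavy, $M_j\ge8$.
By Doob's inequality, the probability that $M_j\ge8$ for some $j$ is at most $1/4$, as claimed.

Now let $d(x)=|p(x)-q(x)|$.
A cell $C$ with leader $y$ satisfies $|p(C)-q(C)|\ge d(y)-\sum_{x\in C\setminus\{y\}}d(x)$.
Summing over cells gives
\[
2\TV(p^\Pi,q^\Pi)\ge\sum_xd(x)\bigl(1-2\cdot\ind\{x\text{ is not a leader}\}\bigr),
\]
and the right side has expectation at least $\frac12\sum_xd(x)=\TV(p,q)$.
\end{proof}

\subsection{Expected Discrepancy from the Chain Rule}\label{sec:chain}

\begin{lemma}\label{lem:expected}
Let $(S,A)$ be the pair of sets drawn in one round of Algorithm~\ref{alg:main}. Then
\[
\E[\F(S,A)]\ge\frac{\TV(p,q)^2}{128L}.
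\]
\end{lemma}

\begin{proof}
Let $B(V)=\sqrt{p(V)q(V)}$.
For every string $z$ with $|z|<L$,
\[
B(V_z)-B(V_{z0})-B(V_{z1})=B(V_z)\,\F(V_z,V_{z0}).
\]
Indeed, if $B(V_z)=0$ then every term vanishes, and otherwise dividing by $B(V_z)$ gives the definition of $\F$.
Sum this identity over all split nodes.
The left side telescopes to $1-\sum_{C\in\Pi}B(C)=H^2(p^\Pi,q^\Pi)$.
A split node is not heavy, so it has $B(V_z)\le w(V_z)\le16\cdot2^{-|z|}$.
Since $\F\ge0$, we may then extend the sum to all strings:
\[
H^2(p^\Pi,q^\Pi)=\sum_{z\text{ split}}B(V_z)\,\F(V_z,V_{z0})
\le16\sum_{j=0}^{L-1}2^{-j}\sum_{z\in\{0,1\}^j}\F(V_z,V_{z0}).
\]
For a fixed $z\in\{0,1\}^j$, the pair $(V_z,V_{z0})$ has the law of $(S,A)$ conditioned on $j$.
The right side therefore has expectation $16L\,\E[\F(S,A)]$.
By \eqref{eq:distances}, Jensen's inequality, and Lemma~\ref{lem:partition}, the left side has expectation at least
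$\frac12\bigl(\E[\TV(p^\Pi,q^\Pi)]\bigr)^2\ge\frac18\TV(p,q)^2$.
\end{proof}

\subsection{From Expectation to Probability}\label{sec:investment}

With evenly spaced thresholds, Levin's argument reduces to the tail-sum formula for an expectation.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Write $\F=\F(S,A)$.
Lemma~\ref{lem:expected} and the choice of $K$ give $K\,\E[\F]\ge4$.
Since $0\le\F\le1$,
\[
\sum_{t=1}^K\Prob[\F\ge t/K]=\E\lfloor K\F\rfloor\ge3.
\]
The pairs $(S_t,A_t)$ are independent copies of $(S,A)$.
So the probability that no round qualifies is $\prod_t\bigl(1-\Prob[\F\ge t/K]\bigr)\le e^{-3}<1/20$.
\end{proof}

\section{Lower Bound}\label{sec:lower}

Section~\ref{sec:instance} defines the hard instance.
Section~\ref{sec:fixed} bounds what a list of queries reveals when the support is fixed, and Section~\ref{sec:average} averages that bound over the support.
Section~\ref{sec:finish} combines the two.

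\subsection{The Hard Instance}\label{sec:instance}

Let $\ell=\lfloor\log n\rfloor$.
For $0\le j\le\ell$, cut $[2^\ell]$ into consecutive intervals of length $2^j$, called the \emph{dyadic intervals of level $j$}.
The intervals of level $1$ are called \emph{pairs}.

Draw $J$ uniformly from $\{1,\dots,\ell\}$, and let $D$ be a uniformly random dyadic interval of level $J$.
Give each pair $c\subseteq D$ an independent uniform sign $\tau_c$.
Set $\sigma_x=\tau_c$ for its odd element and $\sigma_x=-\tau_c$ for its even element.
The two distributions vanish outside $D$, and for $x\in D$ they are
\[
p(x)=\frac{1+\theta\sigma_x}{|D|},\qquad q(x)=\frac{1-\theta\sigma_x}{|D|}.
\]
Under hypothesis $\mathcal H_0$ we take $\theta=0$, so $p=q$.
Under hypothesis $\mathcal H_1$ we take $\theta=\eps$, so $\TV(p,q)=\eps$.

\subsection{Simulating Answers on a Fixed Support}\label{sec:fixed}

Let $g(0)=0$, and let $g(s)=1/\sqrt s$ for integers $s\ge1$.

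\begin{lemma}\label{lem:transcript}
Fix $D$ and query sets $S_1,\dots,S_N$, each addressed to a specified oracle, and let $s_i=|S_i\cap D|$.
Let $\mathsf T_0$ and $\mathsf T_1$ be the laws of the list of answers under $\mathcal H_0$ and $\mathcal H_1$, averaged over the signs.
Then
\[
\TV(\mathsf T_0,\mathsf T_1)\le12\eps^2\sum_{i=1}^Ng(s_i).
\]
\end{lemma}

\begin{proof}
Queries with $s_i=0$ return independent uniform elements of $S_i$ under both hypotheses, so we may discard them.

\smallskip\noindent\emph{Answering with coins.}
Give each pair $c\subseteq D$ a $\pm1$-valued coin with mean $2\theta\tau_c$, which is possible because $\eps\le1/2$.
Flipping the coin of the pair containing $x$, and negating the result when $x$ is even, produces a sign with mean $2\theta\sigma_x$.
To answer a query $S_i$ to $p$, repeat the following trial until it accepts.
\begin{quote}
Propose a uniform $x\in S_i\cap D$.
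With probability $1/3$, accept $x$ outright.
Otherwise, use one flip to produce a sign with mean $2\theta\sigma_x$, and accept $x$ if it is $+1$.
\end{quote}
A proposal $x$ is accepted with probability $\frac13+\frac23\cdot\frac{1+2\theta\sigma_x}{2}=\frac23(1+\theta\sigma_x)$, so the accepted symbol has law $p_{S_i}$.
For a query to $q$, negate the sign.

Before flipping any coin, draw for every query all of its proposals up to and including the first outright acceptance.
Call this data the \emph{plan}.
It is independent of the signs and has the same law under both hypotheses.
The plan calls for $G_i$ flips for query $i$, where the $G_i$ are independent and $\Prob[G_i=k]=\frac13(\frac23)^k$ for $k\ge0$.
In particular,
\[
\E[G_i]=2,\qquad\E[G_i(G_i-1)]=8.
\]
Perform all of these flips, including any that turn out not to be needed.
The answers are a function of the plan and the outcomes, and the function is the same under both hypotheses.
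Thus $\TV(\mathsf T_0,\mathsf T_1)$ is at most the expectation, over the plan, of the total variation distance between the two laws of the outcomes.

\smallskip\noindent\emph{The distance for a fixed plan.}
Suppose coin $c$ is flipped $k_c$ times, and let $R=\sum_c\binom{k_c}{2}$ count the pairs of flips that use the same coin.
Outcomes of different coins are independent under both hypotheses, and under $\mathcal H_0$ all outcomes are uniform.
For one coin with outcomes $\xi_1,\dots,\xi_k$, the likelihood ratio of $\mathcal H_1$ to $\mathcal H_0$ is
\[
\E_\tau\prod_{r=1}^k(1+2\eps\tau\xi_r)=\sum_{I\subseteq[k],\ |I|\text{ even}}(2\eps)^{|I|}\prod_{r\in I}\xi_r.
\]
The monomials are orthonormal under $\mathcal H_0$, so the second moment of this ratio is
\[
\sum_{u\ge0}\binom{k}{2u}(16\eps^4)^u\le\sum_{u\ge0}\binom{\binom k2}{u}(16\eps^4)^u=(1+16\eps^4)^{\binom k2}.
\]
The inequality holds because every set of size $2u$ is a union of $u$ distinct two-element sets.
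Multiplying over coins and applying \eqref{eq:distances}, the distance for this plan is at most $\sqrt{16\eps^4R}=4\eps^2\sqrt R$.

\smallskip\noindent\emph{Counting reused coins.}
Condition on $G_1,\dots,G_N$, and take two distinct flips belonging to queries $i$ and $i'$, possibly with $i=i'$.
Their proposals are independent and uniform on $S_i\cap D$ and $S_{i'}\cap D$.
They lie in the same pair with probability at most $\min\{2/s_i,2/s_{i'}\}\le2g(s_i)g(s_{i'})$.
For given $(i,i')$, the expected number of ordered choices of two such flips is $4$ if $i\ne i'$ and $8$ if $i=i'$.
Hence
\[
\E[R]\le\frac12\sum_{i,i'}8\cdot2g(s_i)g(s_{i'})=8\left(\sum_ig(s_i)\right)^2.
\]
By Jensen's inequality, $\TV(\mathsf T_0,\mathsf T_1)\le4\eps^2\sqrt{\E[R]}\le12\eps^2\sum_ig(s_i)$.
\end{proof}

\subsection{Averaging over the Support}\label{sec:average}

\begin{lemma}\label{lem:scales}
For every fixed $S\subseteq[n]$, we have $\E_D[g(|S\cap D|)]\le10/\ell$.
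\end{lemma}

\begin{proof}
The function $\phi(s)=(1+s)^{-1/2}$ on $[0,\infty)$ is convex and takes values in $[0,1]$.
For an integer $s\ge1$, we have $\phi(s/2)\ge\sqrt{4/3}\,\phi(s)$ and $\phi(s)\ge g(s)/\sqrt2$.
Since $(\sqrt{4/3}-1)/\sqrt2>1/10$, it follows that
\[
\phi(s/2)\ge\phi(s)+g(s)/10,
\]
and this also holds for $s=0$.

Let $D_\ell=[2^\ell]$, and let $D_{j-1}$ be the left or right half of $D_j$, chosen uniformly.
Then $D_j$ is a uniform dyadic interval of level $j$.
The counts $X_j=|S\cap D_j|$ satisfy $\E[X_{j-1}\mid D_j]=X_j/2$, so Jensen's inequality gives
\[
\E[\phi(X_{j-1})]\ge\E[\phi(X_j/2)]\ge\E[\phi(X_j)]+\E[g(X_j)]/10.
\]
Summing over $j=1,\dots,\ell$ and telescoping yields $\sum_{j=1}^\ell\E[g(X_j)]\le10$.
Divide by $\ell$.
\end{proof}

\subsection{Completing the Lower Bound}\label{sec:finish}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Take a correct non-adaptive algorithm that makes $N$ queries.
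Its acceptance probabilities under $\mathcal H_0$ and $\mathcal H_1$ differ by at least $1/3$.
Its seed $\omega$ determines the queries $S_i(\omega)$ and is independent of $D$, and $(\omega,D)$ has the same law under both hypotheses.
Applying Lemma~\ref{lem:transcript} for each $(\omega,D)$, and then Lemma~\ref{lem:scales} for each $\omega$, we obtain
\[
\frac13\le12\eps^2\sum_{i=1}^N\E_\omega\E_D\bigl[g(|S_i(\omega)\cap D|)\bigr]\le\frac{120\eps^2N}{\ell}.
\]
Therefore $N\ge\ell/(360\eps^2)$.
\end{proof}

\begin{thebibliography}{BFR{$^+$}00}

\bibitem[ACK15]{ACK15}
J.~Acharya, C.~L. Canonne, and G.~Kamath.
A chasm between identity and equivalence testing with conditional queries.
In \emph{RANDOM}, 2015. arXiv:1411.7346.

\bibitem[Ada25]{Ada25}
T.~Adar.
Tight simulation of a distribution using conditional samples.
arXiv:2506.18444, 2025.

\bibitem[AFL24]{AFL24}
T.~Adar, E.~Fischer, and A.~Levi.
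Improved bounds for high-dimensional equivalence and product testing using subcube queries.
In \emph{RANDOM}, 2024. arXiv:2408.02347.

\bibitem[BC18]{BC18}
R.~Bhattacharyya and S.~Chakraborty.
Property testing of joint distributions using conditional samples.
\emph{ACM Transactions on Computation Theory}, 10(4), 2018.

\bibitem[BFR{$^+$}00]{BFRSW00}
T.~Batu, L.~Fortnow, R.~Rubinfeld, W.~D. Smith, and P.~White.
Testing that distributions are close.
In \emph{FOCS}, 2000.

\bibitem[BRY14]{BRY14}
P.~Berman, S.~Raskhodnikova, and G.~Yaroslavtsev.
$L_p$-testing.
In \emph{STOC}, 2014.

\bibitem[CCK24]{CCK24}
D.~Chakraborty, S.~Chakraborty, and G.~Kumar.
Tight lower bound on equivalence testing in conditional sampling model.
In \emph{SODA}, 2024. arXiv:2308.11558.

\bibitem[CDVV14]{CDVV14}
S.-O. Chan, I.~Diakonikolas, G.~Valiant, and P.~Valiant.
Optimal algorithms for testing closeness of discrete distributions.
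In \emph{SODA}, 2014.

\bibitem[CFGM13]{CFGM13}
S.~Chakraborty, E.~Fischer, Y.~Goldhirsh, and A.~Matsliah.
On the power of conditional samples in distribution testing.
In \emph{ITCS}, 2013. arXiv:1210.8338.

\bibitem[CRS15]{CRS15}
C.~L. Canonne, D.~Ron, and R.~A. Servedio.
Testing probability distributions using conditional samples.
\emph{SIAM Journal on Computing}, 44(3), 2015. arXiv:1211.2664.

\bibitem[CZ52]{CZ52}
A.~P. Calder\'on and A.~Zygmund.
On the existence of certain singular integrals.
\emph{Acta Mathematica}, 88, 1952.

\bibitem[DP17]{DP17}
C.~Daskalakis and Q.~Pan.
Square Hellinger subadditivity for Bayesian networks and its applications to identity testing.
In \emph{COLT}, 2017.

\bibitem[Dur19]{Dur19}
R.~Durrett.
\emph{Probability: Theory and Examples}.
Cambridge University Press, fifth edition, 2019.

\bibitem[FJO{$^+$}15]{FJOPS15}
M.~Falahatgar, A.~Jafarpour, A.~Orlitsky, V.~Pichapati, and A.~T. Suresh.
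Faster algorithms for testing under conditional sampling.
In \emph{COLT}, 2015.

\bibitem[Gol14]{Gol14}
O.~Goldreich.
On multiple input problems in property testing.
In \emph{RANDOM}, 2014.

\bibitem[Hoe63]{Hoe63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{Journal of the American Statistical Association}, 58, 1963.

\bibitem[Kam26]{Kam26}
G.~Kamath.
Tight bounds for equivalence testing with non-adaptive conditional samples.
arXiv:2610.11145, 2026.

\bibitem[KT19]{KT19}
G.~Kamath and C.~Tzamos.
Anaconda: A non-adaptive conditional sampling algorithm for distribution testing.
In \emph{SODA}, 2019. arXiv:1807.06168.

\bibitem[Lev85]{Lev85}
L.~A. Levin.
One-way functions and pseudorandom generators.
In \emph{STOC}, 1985.

\bibitem[Oka58]{Oka58}
M.~Okamoto.
Some inequalities relating to the partial sum of binomial probabilities.
\emph{Annals of the Institute of Statistical Mathematics}, 10, 1958.

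\bibitem[Pan08]{Pan08}
L.~Paninski.
A coincidence-based test for uniformity given very sparsely sampled discrete data.
\emph{IEEE Transactions on Information Theory}, 54(10), 2008.

\end{thebibliography}

\end{document}
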